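# Non-uniqueness and Failure of the Maximum Principle for Anharmonic Chains with Self-Consistent Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider chains of oscillators coupled to Langevin baths, with the interior temperatures tuned so that the interior baths supply no mean power. We answer negatively two questions of Bonetto, Lebowitz, Lukkarinen and Olla. First, the temperature profile need not be unique: for any coupling and friction, and suitable end temperatures, the $\varphi^4$ chain of length $N\ge3$ has at least $2^{N-1}-1$ profiles. Second, a profile need not lie between the end temperatures, even for three oscillators.

**Keywords:** heat conduction, anharmonic chains, self-consistent reservoirs, non-equilibrium steady states, negative differential resistance

## 1 Introduction

Self-consistent reservoirs were introduced in [5] as a tractable model of bulk scattering in a crystal. Every oscillator has its own heat bath. The end temperatures $T_-<T_+$ are prescribed, and each interior bath is set to the stationary kinetic temperature of its oscillator. For harmonic crystals this fixed point problem is linear. Bonetto, Lebowitz and Lukkarinen [3] proved that its solution is unique, lies in $[T_-,T_+]$ and obeys Fourier's law.

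Bonetto, Lebowitz, Lukkarinen and Olla [4] proved existence for anharmonic potentials of quadratic growth, and local uniqueness near equilibrium. They left two questions open.

**Uniqueness** ([4], Section 3). *Do the end temperatures determine the self-consistent profile?*

**Maximum principle** ([4], Sections 3 and 9). *Do the self-consistent temperatures lie in $[T_-,T_+]$?*

They expected a positive answer to the second, and singled out three oscillators with equal frictions as a case they could not prove. To our knowledge, neither question has been settled since.

Theorems 2 and 3 below show that both answers are negative, within the class of potentials of [4]. Non-uniqueness comes from negative differential resistance: oscillators at very different temperatures are detuned and exchange little heat. This effect is known from simulations and approximate theories [10, 13], and it underlies the numerical thermal memory of [18], built from inhomogeneous lattices. We prove it for the homogeneous $\varphi^4$ chain. The maximum principle fails because a resonance can turn the chain into an absorption refrigerator, a mechanism studied for three-mode machines in [15].

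Section 2 defines the model and Section 3 states the theorems. Section 4 gives an asymptotic formula for the current and a criterion for multiplicity. The proofs are in Section 5 and Appendix A.

Throughout, $\mathcal P$ is the space of smooth functions which, with all their derivatives, grow at most polynomially. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Convergence of probability measures means convergence on continuous functions of polynomial growth.

## 2 A general chain with self-consistent reservoirs

Given a potential $\Phi$ on $\mathbb R^N$, a friction $\gamma>0$ and temperatures $\mathbf T\in(0,\infty)^N$, consider
$$dq_i=p_i\,dt,\qquad dp_i=-\partial_i\Phi(q)\,dt-\gamma p_i\,dt+\sqrt{2\gamma T_i}\,dB_i,\tag{1}$$
where the $B_i$ are independent Brownian motions. Let $L$ be the generator.

**Assumption 1 (Confinement).** $\Phi\in\mathcal P$, and for some $c_\Phi>0$ we have $\Phi\ge c_\Phi|q|^2-1/c_\Phi$ and $q\cdot\nabla\Phi\ge c_\Phi\Phi-1/c_\Phi$.

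Set $\Lambda=\frac12|p|^2+\Phi+\frac\gamma2q\cdot p+\frac{\gamma^2}4|q|^2+1+1/c_\Phi$. The following standard facts are proved in Appendix A.

**Proposition 1.** *Under Assumption 1, (1) has a unique invariant probability $\mu$, and the following hold.*

*(i) For every integer $m\ge1$, $L\Lambda^m\le\gamma(C_m-c_m\Lambda^m)$. The constants depend only on $m,N,c_\Phi$ and on upper bounds for $\gamma$ and $\mathbf T$. Hence $\mu(\Lambda^m)\le C_m/c_m$ and $\mu(Lg)=0$ for $g\in\mathcal P$. For any initial law,*
$$\mathbb P\Big(\sup_{s\le t}\Lambda_s\ge A\Big)\le A^{-m}\big(\mathbb E\Lambda_0^m+C_m\gamma t\big).$$

*(ii) For fixed $c_\Phi$, $\mu$ depends continuously on $(\mathbf T,\nabla\Phi)$, with locally uniform convergence for $\nabla\Phi$.*

*(iii) The number $\sigma=\sum_i(\mu(p_i^2)/T_i-1)$ is nonnegative, and for $G\in C_c^\infty(\mathbb R^{2N};\mathbb R^N)$,*
$$\Big|\sum_i\sqrt{T_i}\,\mu\big(\partial_{p_i}G_i-p_iG_i/T_i\big)\Big|\le\sqrt\sigma\,\|G\|_{L^2(\mu)}.$$

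A *chain* with even potentials $V,W$ is the case
$$\Phi(q)=\sum_{i=1}^NW(q_i)+\sum_{i=1}^{N-1}V(q_{i+1}-q_i)+\xi\big(V(q_1)+V(q_N)\big).$$
The wall weight $\xi\in[\frac12,1]$ is fixed. This covers the usual convention $\xi=1$ and the Hamiltonian of [4], where $\xi=\frac12$.

A profile $\mathbf T$ with $T_1=T_-$ and $T_N=T_+$ is *self-consistent* if $\mu(p_i^2)=T_i$ for $1<i<N$.

Let $J_i(\mathbf T)=\mu\big(p_iV'(q_{i+1}-q_i)\big)$ be the mean current from site $i+1$ to site $i$. Applying $\mu(Lg)=0$ to $V(q_i-q_{i-1})$ and to $p_i^2/2+W(q_i)$ gives
$$\gamma\big(\mu(p_i^2)-T_i\big)=J_i-J_{i-1},\qquad 1<i<N.\tag{2}$$
So self-consistency means that all the $J_i$ are equal.

We call $V,W$ *admissible* if they satisfy the hypotheses of [4]: they are smooth, even and positive, and $V'',W''$ have finite positive limits at infinity. Positivity can always be arranged by adding constants.

## 3 Multiple profiles and undercooled profiles

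### 3.1 The $\varphi^4$ chain

The *$\varphi^4$ chain* has $W(q)=q^4/4+\kappa_0q^2/2$ and $V(x)=\kappa x^2/2$, with $\kappa_0\in\mathbb R$ and $\kappa>0$.

**Theorem 2 (Non-uniqueness).** *Let $N\ge3$. There is $r_0(N)$ such that the following holds for all $r>r_0$ and all $\kappa_0,\kappa,\gamma$. If $T_-$ is large enough and $T_+=rT_-$, then for every nonempty $S\subset\{1,\dots,N-1\}$ the $\varphi^4$ chain has a self-consistent profile with*
$$T_{i+1}/T_i>2\quad(i\in S),\qquad \tfrac12<T_{i+1}/T_i<2\quad(i\notin S).\tag{3}$$
*Its current satisfies, with constants depending only on $N$,*
$$J\asymp\kappa^2\,T_-^{1/4}\,r^{-e(S)},\qquad e(S)=\frac1{4\big((4/3)^{|S|}-1\big)}.$$
*In particular, there are at least $2^{N-1}-1$ self-consistent profiles. For $\kappa_0>0$ and each such pair $T_\pm$, the same holds with $W$ replaced by a suitable uniformly convex admissible potential.*

**Example 1.** For $N=3$ we obtain three middle temperatures, of orders $T_-$, $r^{3/7}T_-$ and $T_+$. The current of the second profile exceeds the other two by a factor of order $r^{3/7}$. The end temperatures therefore do not determine the current either.

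The idea is that high temperature amounts to weak friction and even weaker coupling. The current through a bond then depends only on the two adjacent temperatures. It is small both when they are close and when they are far apart, so each bond can carry a given small current in two ways.

### 3.2 Three oscillators

**Theorem 3 (Failure of the maximum principle).** *Let $N=3$. There are admissible potentials $V,W$, quadratic outside a compact set, a friction $\gamma>0$ and end temperatures $T_-<T_+$ for which some self-consistent profile satisfies $T_2<T_-$.*

In the construction, the hot oscillator acts as a weak drive on the two normal modes of the other two. A resonance pumps energy from the lower mode, which lives mostly on site 2, to the upper mode. The main point is that this pumping can dominate the direct heating by the drive.

## 4 Currents and profiles at high temperature

### 4.1 Asymptotics of the current

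Let $C_a(t)=\mathbb E[q(0)q(t)]$ for the isolated oscillator $\ddot q=-q^3$, started from its Gibbs law at temperature $a$. Define
$$j(a,b)=\Big(\frac1a-\frac1b\Big)\int_0^\infty C_a'(t)\,C_b'(t)\,dt=-j(b,a).$$
Expressions of this kind arise in weak coupling expansions; see [2] for the equilibrium setting.

**Proposition 4.** *(i) For $0<a\le b$,*
$$j(a,b)\asymp(1-a/b)\,a\,b^{-3/4}.\tag{4}$$
*(ii) For the $\varphi^4$ chain with $N\ge2$, uniformly for $\tau$ in compact subsets of $(0,\infty)^N$,*
$$\lambda^{-1/4}J_i(\lambda\tau)\longrightarrow\kappa^2j(\tau_i,\tau_{i+1})\qquad(\lambda\to\infty).$$

**Example 2.** For two oscillators and $\lambda$ large, the current at temperatures $(\lambda,r\lambda)$ is of order $\kappa^2\lambda^{1/4}(1-1/r)r^{-3/4}$. Heating the hot bath can thus reduce the current by an arbitrarily large factor.

### 4.2 Criterion for multiplicity

**Proposition 5.** *Let $N\ge3$. There is $r_0(N)$ such that for each $r>r_0$ there is $\varepsilon>0$ with the following property. Let $j_1,\dots,j_{N-1}$ be continuous on $\mathcal K=[2^{-N},2^Nr]^N$, with $|j_i(\tau)-j(\tau_i,\tau_{i+1})|\le\varepsilon$. Then for every nonempty $S$ there is $\tau\in\mathcal K$ satisfying (3), with $\tau_1=1$, $\tau_N=r$ and*
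$$j_1(\tau)=\dots=j_{N-1}(\tau)\asymp r^{-e(S)}.$$

## Conclusion

Neither uniqueness nor the maximum principle extends from harmonic to anharmonic chains. Far from equilibrium, a statement about the self-consistent state has to select a profile or apply to all of them.

Some questions remain. The interaction $V$ in Theorem 3 is not convex, and the theorem does not exclude further profiles inside $[T_-,T_+]$. Our results are also at fixed $N$. They do not contradict Fourier's law, or the weaker expectation in [4] that the profiles stay bounded as $N\to\infty$.

## 5 Proofs

We use two published results on a single Langevin oscillator with potential $q^4/4$, friction $\eta\le1$ and temperature $a$ in a compact subset of $(0,\infty)$. Let $P_t$ be its semigroup, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to its Gibbs law.

- **Regularity** [12, 17]. $P_t$ maps $\mathcal P$ to $\mathcal P$, with bounds locally uniform in $t$. We use this only to justify differentiations and integrations by parts.
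- **Hypocoercivity** ([7]; [16], Theorem 1). With $c,C$ independent of $\eta$,
$$\|P_tg\|\le Ce^{-c\eta t}\|g\|\quad\text{for all centred }g.\tag{5}$$

Uniformity in $a$ follows by scaling. Both facts hold for the adjoint $P_t^*$, which is conjugate to $P_t$ by $p\mapsto-p$. Bound (5) extends to finitely many independent oscillators by telescoping.

### 5.1 Current asymptotics 4

**Proof of Proposition 4(i).** Let $y(t)=\sum_{n\ge1}c_n\cos(n\varpi t)$ be the smooth periodic solution of $\ddot y=-y^3$ with $y(0)=1$ and $\dot y(0)=0$. Every solution has the form $Ay(At+s)$. At temperature 1, the phase $s$ is uniform and independent of $A$, whose density is proportional to $A^2e^{-A^4/4}$. Therefore
$$C_1(t)=\tfrac12\sum_nc_n^2\,\mathbb E[A^2\cos(n\varpi At)]=\int_0^\infty\omega^4F(\omega)\cos(\omega t)\,d\omega,$$
where $F(\omega)$ is a positive multiple of $\sum_nc_n^2n^{-5}e^{-\omega^4/(4n^4\varpi^4)}$. The function $F$ is positive, bounded and decreasing. All its moments are finite because $(c_n)$ decays faster than any power.

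By scaling, $C_a(t)=a^{1/2}C_1(a^{1/4}t)$. Plancherel's formula gives
$$\int_0^\infty C_a'C_b'\,dt=\frac\pi2\,a^2b^{-3/4}\int_0^\infty\omega^{10}F(\omega)F\big(\omega(a/b)^{1/4}\big)\,d\omega .$$
For $a\le b$, the last integral lies between $\int\omega^{10}F^2$ and $F(0)\int\omega^{10}F$. This proves (4). $\square$

**Proof of Proposition 4(ii).** Rescale $q$ by $\lambda^{1/4}$, $p$ by $\lambda^{1/2}$ and time by $\lambda^{-1/4}$. We obtain (1) with temperatures $\tau$, friction $\eta=\gamma\lambda^{-1/4}$ and potential
$$\sum_iq_i^4/4+\tfrac12\eta^2\,q\cdot Bq.$$
Here $B$ is a fixed symmetric matrix with $B_{i,i+1}=-\kappa/\gamma^2$. Assumption 1 holds uniformly for $\eta\le1$. If $\mu$ is the invariant law of the rescaled system, then $J_i(\lambda\tau)=\kappa\lambda^{3/4}\mu(p_iq_{i+1})$. It suffices to show, for $i\ne k$, that
$$\mu(p_iq_k)=-\eta^2B_{ik}\,j(\tau_i,\tau_k)+o(\eta^2).\tag{6}$$
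All estimates below are uniform for $\tau$ in a compact set.

**Step 1: decay of correlations, uniformly in the friction.** For one oscillator at temperature $a$, put $C_{a,\eta}(t)=\langle q,P_tq\rangle$. We claim that
$$|C_{a,\eta}'(t)|\le C/(1+t).\tag{7}$$
We use a commutator, as in the vector field method for mixing (see for instance [6]).

The generator is $L=p\partial_q-q^3\partial_p+\eta\mathcal S$, where $\mathcal S=a\partial_p^2-p\partial_p$. For $D=q\partial_q+2p\partial_p$ we have
$$[D,L]=L-\eta(5\mathcal S+4p\partial_p).$$
Let $u_s=P_sq$ and $v_s=P_{t-s}^*q$. Differentiating $\langle v_s,Du_s\rangle$ in $s$ and integrating gives
$$tC_{a,\eta}'(t)=\langle D^*q,u_t\rangle-\langle v_0,q\rangle+\eta\int_0^t\langle v_s,(5\mathcal S+4p\partial_p)u_s\rangle\,ds.$$
The first two terms are bounded. By Gaussian integration by parts, $\|pv\|\le C(\|v\|+\|\partial_pv\|)$. The integrand is therefore at most $C(\|v_s\|+\|\partial_pv_s\|)\|\partial_pu_s\|$ in absolute value.

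The identity $\frac d{ds}\|u_s\|^2=-2\eta a\|\partial_pu_s\|^2$ bounds $\eta\int\|\partial_pu_s\|^2ds$, and likewise for $v_s$. Estimate (5) bounds $\eta\int\|v_s\|^2ds$. Hence $t|C'_{a,\eta}(t)|\le C$. Since $C'_{a,\eta}=\langle q,P_tp\rangle$ is also bounded, (7) follows.

For fixed $t$, continuity of solutions in the parameters gives $C'_{a,\eta}(t)\to C'_a(t)$ as $\eta\to0$, locally uniformly in $a$. By dominated convergence,
$$\int_0^{\eta^{-2}}C'_{a,\eta}C'_{b,\eta}\,dt\longrightarrow\int_0^\infty C_a'C_b'\,dt.\tag{8}$$

**Step 2: comparison with the product measure.** From now on, $L_0$, $P_t$ and $\mu_0$ are the generator, semigroup and product Gibbs law of the $N$ uncoupled oscillators ($B=0$). The norm $\|\cdot\|$ is that of $L^2(\mu_0)$. We show that for every $m$ and every measurable $g$,
$$|\mu(g)-\mu_0(g)|\le C\eta^{3/4}\|g\|+C_m\eta^m\big(1+\mu(g^2)+\mu_0(g^2)\big).\tag{9}$$

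Put $R=\eta^{-1/20}$, $t_1=R^7/\eta$ and $\mathcal D=\{\sum_i(p_i^2+q_i^4)\le R^4\}$. Write $O(\eta^\infty)$ for a quantity that is $O(\eta^m)$ for all $m$. By Proposition 1(i), both the coupled and the uncoupled process started from $\mu$ leave $\mathcal D$ before time $t_1$ with probability $O(\eta^\infty)$.

Let $\mu'$ be the law at time $\eta$ of the uncoupled process started from $\mu$ and killed outside $\mathcal D$. Compare it with the free process $dq_i=p_i\,dt$, $dp_i=\sqrt{2\eta\tau_i}\,dB_i$. On $\mathcal D$ the drifts differ by at most $CR^3$, so the Girsanov density over time $\eta$ has second moment at most $e^{CR^6}$. The free transition density at time $\eta$ is at most $C\eta^{-3N}$, and the density of $\mu_0$ is at least $e^{-CR^4}$ on $\mathcal D$. By Cauchy–Schwarz, $\|d\mu'/d\mu_0\|\le e^{CR^6}$. Now (5) gives
$$\|\mu P_{t_1}-\mu_0\|_{TV}\le O(\eta^\infty)+Ce^{CR^6-cR^7}=O(\eta^\infty).\tag{10}$$

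Next let $z_t$ be the uncoupled process started from $\mu$. Let $Z$ be the Girsanov density on $[0,t_1]$ that adds the force $-\eta^2Bq\,1_{\mathcal D}$. Then
$$\mathbb E(Z-1)^2\le e^{C\eta^3R^2t_1}-1\le C\eta^{3/2}.$$
For bounded $g$, invariance of $\mu$ gives $\mu(g)=\mathbb E[Zg(z_{t_1})]+O(\eta^\infty)\|g\|_\infty$. Cauchy–Schwarz and (10), applied to $g$ and $g^2$, yield
$$|\mu(g)-\mu_0(g)|\le C\eta^{3/4}\|g\|+O(\eta^\infty)\|g\|_\infty.$$
Truncating a general $g$ at level $\eta^{-m}$ proves (9).

**Step 3: computation of the current.** Write $L=L_0+\eta^2L_1$ with $L_1=-Bq\cdot\nabla_p$. Let $f=p_iq_k$, $t=\eta^{-2}$ and $\phi=\int_0^tP_sf\,ds\in\mathcal P$. Since $L_0\phi=P_tf-f$,
$$\mu(f)=\mu(P_tf)+\eta^2\mu(L_1\phi).\tag{11}$$
By Proposition 1(i), $|P_sf|$ is bounded by a polynomial independent of $s$ and $\eta$. Hence (5) and (9) give $\mu(P_tf)=O(\eta^\infty)$.

Abbreviate $C_i=C_{\tau_i,\eta}$. For the $i$-th oscillator,
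$$\langle q,P_sp\rangle=C_i',\qquad\langle p,P_sq\rangle=-C_i',\qquad\langle p,P_sp\rangle=-C_i''.$$
Integrating by parts and using (7),
$$\mu_0(f\phi)=-\int_0^tC_i''C_k\,ds=\int_0^tC_i'C_k'\,ds+o(1)=O(1).$$

The energy identity under $\mu_0$ reads $\eta\sum_l\tau_l\|\partial_{p_l}\phi\|^2=\mu_0(\phi(f-P_tf))$. Thus $\|\nabla_p\phi\|\le C\eta^{-1/2}$. Under $\mu$ it reads
$$\eta\sum_l\tau_l\,\mu(|\partial_{p_l}\phi|^2)=-\mu(\phi L\phi)\le C\eta^{-2}+C\|\nabla_p\phi\|_{L^2(\mu)}.$$
Thus $\|\nabla_p\phi\|_{L^2(\mu)}\le C\eta^{-3/2}$.

It follows that $1_{\mathcal D^c}L_1\phi$ has mean $O(\eta^\infty)$ under both measures. Applying (9) to $1_{\mathcal D}L_1\phi$ gives
$$|\mu(L_1\phi)-\mu_0(L_1\phi)|\le C\eta^{3/4}R\,\eta^{-1/2}=C\eta^{1/5}.$$

Finally, $\mu_0(L_1\phi)=-\sum_l\mu_0\big((Bq)_l\,p_l\,\phi\big)/\tau_l$. The function $\phi$ is odd in $(q_i,p_i)$ and odd in $(q_k,p_k)$, so only the terms $q_kp_i$ and $q_ip_k$ contribute:
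$$\mu_0(L_1\phi)=-B_{ik}\int_0^t\Big(-\frac{C_i''C_k}{\tau_i}-\frac{C_i'C_k'}{\tau_k}\Big)ds=-B_{ik}\,j(\tau_i,\tau_k)+o(1),$$
by (8). Together with (11), this proves (6). $\square$

### 5.2 Multiplicity criterion 5

**Proof of Proposition 5.** Assume $r>2^N$. By (4), there is $c_0=c_0(N)>0$ with $j(a,2a)\ge2c_0$ for all $a\ge2^{-N}$. Choose $\varepsilon\le c_0$ so small that on $\mathcal K$,
$$j_i\asymp\tau_i\tau_{i+1}^{-3/4}\quad\text{whenever }\tau_{i+1}\ge2\tau_i,\tag{12}$$
with absolute constants. Put $y_i=\log_2(\tau_{i+1}/\tau_i)$. Then $j_i\ge c_0$ if $y_i=1$, and $j_i\le-c_0$ if $y_i=-1$.

Take as unknowns $y_i\in[-1,1]$ for $i\notin S$, and a probability vector $(w_i)_{i\in S}$. Set
$$y_i=1+w_i\Big(\log_2r-|S|-\sum_{l\notin S}y_l\Big),\qquad i\in S.$$
This defines $\tau\in\mathcal K$ with $\tau_1=1$ and $\tau_N=r$. Let $v=\max_{i\in S}j_i>0$. Define a vector field $G$ by $G_i=v-j_i$ for $i\notin S$ and $G_i=j_i$ for $i\in S$.

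Let $\Pi$ be the Euclidean projection onto the compact convex set of unknowns. By Brouwer's theorem, $x\mapsto\Pi(x+G(x))$ has a fixed point. At that point:

- if $i\in S$ and $j_i<v$, then $w_i=0$, so $y_i=1$;
- if $i\notin S$ and $j_i<v$, then $y_i=1$;
- if $i\notin S$ and $j_i>v$, then $y_i=-1$, which is impossible since $v>0$.

So for every $i$, either $j_i=v$ or $c_0\le j_i<v$.

Suppose $v\ge c_0$. Then every $j_i\ge c_0$, and (12) gives $\tau_{i+1}\le\max(2\tau_i,C\tau_i^{4/3})$ for all $i$. This bounds $r$ in terms of $N$. For larger $r$ we therefore have $v<c_0$. All the $j_i$ then equal $v$ and no $y_i$ equals $\pm1$, which proves (3).

Lastly, $\tau_{i+1}\asymp(\tau_i/v)^{4/3}$ for $i\in S$, and $\tau_{i+1}\asymp\tau_i$ otherwise. Since $\sum_{l=1}^{|S|}(4/3)^l=1/e(S)$, we get $r\asymp v^{-1/e(S)}$. $\square$

### 5.3 Non-uniqueness theorem 2

**Proof of Theorem 2.** By Proposition 4, the functions $j_i(\tau)=\kappa^{-2}T_-^{-1/4}J_i(T_-\tau)$ are within $\varepsilon/2$ of $j(\tau_i,\tau_{i+1})$ on $\mathcal K$ when $T_-$ is large. They are continuous by Proposition 1(ii). Proposition 5 and (2) give the profiles.

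For the last assertion, let $\psi\ge0$ be smooth and even, equal to $x^2$ near $0$ and to $1$ near infinity. Define $W_\ell$ by
$$W_\ell(0)=W_\ell'(0)=0,\qquad W_\ell''(q)=\kappa_0+3\ell^2\psi(q/\ell).$$
By convexity, the corresponding potential satisfies $q\cdot\nabla\Phi\ge\Phi\ge\kappa_0|q|^2/2$ for every $\ell$. By Proposition 1(ii), its currents converge to those of the $\varphi^4$ chain as $\ell\to\infty$, uniformly on $T_-\mathcal K$. So Proposition 5 applies for large $\ell$. $\square$

### 5.4 Undercooling theorem 3

**Proof of Theorem 3.** We use the temperatures $(1,\theta,T)$. It suffices to find one chain and one $T>1$ such that
$$\mu(p_2^2)>\theta\ \text{ for }\theta=\tfrac1{10},\qquad\mu(p_2^2)<\theta\ \text{ for }\theta=1.\tag{13}$$
Continuity then gives a self-consistent $\theta\in(\frac1{10},1)$.

**Step 1: choice of the potentials.** For $k>0$, let
$$K=\mathrm{Id}+k\begin{pmatrix}1+\xi&-1\\-1&1\end{pmatrix}.$$
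Its eigenvalues are $1<\omega_\alpha^2<\omega_\beta^2$, with unit eigenvectors $e_\alpha=(b,a)$ and $e_\beta=(a,-b)$. Here $a>b>0$ and
$$a^2-b^2=\xi/\sqrt{4+\xi^2}\in\big(\tfrac15,\tfrac1{\sqrt5}\big].$$
Thus $2a^2>3b^2$ and $a^2b^2\ge\frac15$. Fix a small $k$ such that $\omega_\beta/\omega_\alpha$ is irrational and
$$\Delta:=2a^2\omega_\alpha-3b^2\omega_\beta>0.$$
Put $\Omega=3\omega_\beta-2\omega_\alpha>\omega_\beta$ and $v=(K-\Omega^2)^{-1}e_2$, where $e_2=(0,1)$. Cramer's rule gives $v_1>0>v_2$.

Let $u\in C_c^\infty(\mathbb R)$ be even, with $u(x)=x^6/6-x^2/2$ on $[-3,3]$. Let $\chi\in C_c^\infty(\mathbb R;[0,1])$ be even and equal to $1$ near $0$. Define admissible potentials by
$$W'(x)=\big[\Omega^2-(\Omega^2-1)\chi(x/\ell)\big]x+\gamma Mu'(x),\qquad V'(x)=\big[k\chi(x/\ell)+\delta T^{-1/2}\big]x.$$

For fixed $\delta\in(0,1]$, we take successively the limits
$$T\to\infty,\qquad\ell\to\infty,\qquad\gamma\to0,\qquad M\to\infty,$$
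each along a subsequence common to the two values of $\theta$. We shall prove (13) for the final limit measures when $\delta$ is small. As the inequalities are strict, they then hold for finite parameters, chosen in the order $M,\gamma,\ell,T$.

**Step 2: reduction to a driven pair.** Write $q=(q_1,q_2)$, $p=(p_1,p_2)$ and $(X,Y)=(q_3,p_3)/\sqrt T$. In these variables the noise does not depend on $T$. The drift is the sum of a uniformly bounded term and a linear term. The matrix of the latter converges, as $T\to\infty$, to a stable block triangular matrix whose blocks are damped oscillators of frequency $\Omega$. A quadratic Lyapunov function for this matrix bounds all moments uniformly, so we may pass to a limit point.

The limiting equation for $(X,Y)$ is
$$dX=Y\,dt,\qquad dY=-(\Omega^2X+\gamma Y)\,dt+\sqrt{2\gamma}\,dB_3.$$
The limiting marginal of $(\Omega X,Y)$ is therefore standard Gaussian. The short-range force between sites 2 and 3 is bounded and vanishes unless $|X-q_2/\sqrt T|\le C\ell/\sqrt T$. The probability of this event tends to zero.

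Hence the limit measure annihilates $Lg$ for all $g\in\mathcal P$, where $L$ now describes $(X,Y)$ together with the pair $q$. The pair has baths $(1,\theta)$, an external force $\delta Xe_2$, and the potential
$$W(q_1)+W(q_2)+\xi V_0(q_1)+V_0(q_2-q_1),\qquad V_0'(x)=k\chi(x/\ell)x.$$

Normalized to vanish at $0$, this potential satisfies Assumption 1 uniformly in $\ell$. Add to its function $\Lambda$ a large multiple of the one for $(X,Y)$. This absorbs the force $\delta Xe_2$ and bounds all moments uniformly in $\ell$. Letting $\ell\to\infty$ replaces the potential by
$$\tfrac12q\cdot Kq+\gamma MU(q),\qquad U(q)=u(q_1)+u(q_2).$$

**Step 3: averaging.** This is resonant averaging at weak friction, of the kind used in [8]. Set
$$\tilde q=q-\delta Xv,\qquad\tilde p=p-\delta Yv,\qquad U_\delta=U(\tilde q+\delta Xv).$$
By the choice of $v$, the external force disappears and the generator becomes
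$$\mathcal A+\gamma\big(\mathcal S+M\{\cdot,U_\delta\}\big).$$
Here $\{g,F\}=\nabla_{\tilde p}F\cdot\nabla_{\tilde q}g-\nabla_{\tilde q}F\cdot\nabla_{\tilde p}g$. The operator $\mathcal A$ generates three harmonic rotations, with frequencies $\omega_\alpha,\omega_\beta,\Omega$. The operator $\mathcal S$ is an Ornstein–Uhlenbeck generator in $(\tilde p,Y)$, independent of $\gamma$ and $M$.

For $l\in\{\alpha,\beta\}$, write $Q_l=e_l\cdot\tilde q$, $P_l=e_l\cdot\tilde p$ and $E_l=(P_l^2+\omega_l^2Q_l^2)/2$. Then $\mathcal SE_l=\Theta_l-P_l^2$, where
$$\Theta_\alpha=b^2+\theta a^2+\delta^2(v\cdot e_\alpha)^2,\qquad\Theta_\beta=a^2+\theta b^2+\delta^2(v\cdot e_\beta)^2.$$

As $\nabla U$ is bounded, the function $\Lambda$ of the three harmonic oscillators bounds all moments uniformly in $\gamma\le1$. Let $\nu_M$ be a limit point as $\gamma\to0$. It satisfies $\nu_M(\mathcal Ag)=0$ for $g\in\mathcal P$. It is therefore invariant under the closure $\mathbb T$ of the flow of $\mathcal A$, which consists of the rotations by angles $(s,t,3t-2s)$. Moreover,
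$$\nu_M(\mathcal Sg)+M\nu_M(\{g,U_\delta\})=0\quad\text{for }\mathbb T\text{-invariant }g\in\mathcal P.\tag{14}$$

Consider the Manley–Rowe invariant [14]
$$I=3E_\alpha/\omega_\alpha+2E_\beta/\omega_\beta.$$
Its Hamiltonian flow consists of the rotations by $(3t,2t,0)$, which lie in $\mathbb T$. Since $\{I^m,U_\delta\}=-m\{I^{m-1}U_\delta,I\}$, this bracket has zero mean. So (14) gives $\nu_M(\mathcal SI^m)=0$. By invariance, $\nu_M(I^{m-1}P_l^2)=\nu_M(I^{m-1}E_l)$. We deduce
$$\nu_M(I)=3\Theta_\alpha/\omega_\alpha+2\Theta_\beta/\omega_\beta,\qquad\nu_M(I^m)\le C_m\nu_M(I^{m-1}).\tag{15}$$

All moments are thus bounded uniformly in $M$ and $\delta$. Let $\nu$ be a limit point as $M\to\infty$. It is $\mathbb T$-invariant and satisfies (15), and (14) yields
$$\nu(\{g,\overline{U_\delta}\})=0\quad\text{for }\mathbb T\text{-invariant }g\in\mathcal P,\tag{16}$$
where the bar denotes the average over $\mathbb T$.

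**Step 4: heat balance.** By invariance under $\mathbb T$,
$$\nu(p_2^2)=a^2\nu(E_\alpha)+b^2\nu(E_\beta)+\delta^2v_2^2.$$
Since $\Delta>0$, (15) gives
$$\nu(p_2^2)\ge\tfrac12b^2\omega_\beta\,\nu(I)\ge b^2\Theta_\beta\ge a^2b^2\ge\tfrac15.$$
This is the first inequality in (13).

From now on $\theta=1$, so $\Theta_l=1+O(\delta^2)$. By (15), there is a number $n$ with
$$\nu(E_\alpha)=\Theta_\alpha-2\omega_\alpha n,\qquad\nu(E_\beta)=\Theta_\beta+3\omega_\beta n.$$
Put $\sigma=\nu(p_1^2+p_2^2)-2$. Then $\sigma=\Omega n+O(\delta^2)$, and
$$\nu(p_2^2)=1-\frac\Delta\Omega\,\sigma+O(\delta^2).\tag{17}$$
It remains to prove that $\sigma/\delta^2\to\infty$ as $\delta\to0$.

**Step 5: the resonance dominates.** We use a small divisor argument in the manner of Poincaré. Proposition 1(iii) passes to each of the four limits, and $\nu(Y^2)=1$. Thus $\sigma\ge0$ and, for smooth compactly supported $G$ with values in $\mathbb R^2$,
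$$|\nu(\operatorname{div}_{\tilde p}G-\tilde p\cdot G)|\le\big(\sqrt\sigma+\delta|v|\big)\|G\|_{L^2(\nu)}.$$
Rotating both modes by $\pi/2$ gives the same bound for the coordinates $\omega_lQ_l$.

Suppose that $\sigma\le C\delta^2$ along a sequence $\delta\to0$. With $\zeta=(\omega_\alpha Q_\alpha,P_\alpha,\omega_\beta Q_\beta,P_\beta)$, we then have a constant $C_*$ such that
$$|\nu(\operatorname{div}_\zeta G-\zeta\cdot G)|\le C_*\delta\|G\|_{L^2(\nu)},\qquad G\in C_c^\infty(\mathbb R^6;\mathbb R^4).\tag{18}$$
Consequently $\nu$ converges to the law $\nu_0$ under which $(\zeta,\Omega X,Y)$ is standard Gaussian.

Use amplitudes and angles: $Q_l=A_l\cos\psi_l$ and $X=A_3\cos\psi_3$. On compact subsets of $\mathcal O=\{A_\alpha,A_\beta<2\}$, for small $\delta$, the arguments of $u$ lie in $[-3,3]$. There we have, in $C^1$,
$$\overline{U_\delta}=h+\delta\mathcal R+O(\delta^2),\qquad h=\overline{U(\tilde q)},\qquad\mathcal R=\overline{X\,v\cdot\nabla U(\tilde q)}.$$
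Only the monomial $XQ_\alpha^2Q_\beta^3$ contributes to $\mathcal R$, and
$$\mathcal R=\tfrac5{16}a^2b^2(av_1-bv_2)\,A_\alpha^2A_\beta^3A_3\cos(\psi_3+2\psi_\alpha-3\psi_\beta).$$
The coefficient is nonzero because $v_1>0>v_2$.

The function $h$ is a symmetric polynomial in $(A_\alpha,A_\beta)$. On the diagonal it equals $c_1A^6-A^2/2$, where $c_1\ge1/24$ by Jensen's inequality. Hence $h$ has a critical point $(A_*,A_*)$ with $0<A_*\le\sqrt2$.

For a function $F$, let $Z_F$ be the vector field defined by $Z_F\cdot\nabla_\zeta g=\{g,F\}$. It is divergence-free, and $\zeta\cdot Z_F=\{E_\alpha+E_\beta,F\}$. Thus $\zeta\cdot Z_h=0$, while $\mathcal R':=\zeta\cdot Z_{\mathcal R}$ is a nonzero multiple of
$$A_\alpha^2A_\beta^3A_3\sin(\psi_3+2\psi_\alpha-3\psi_\beta).$$

Let $g\in C_c^\infty(\mathcal O)$ be $\mathbb T$-invariant. By (16), and by (18) with $G=gZ_h$,
$$\delta\,|\nu(\{g,\mathcal R\})|\le|\nu(\{g,h\})|+O(\delta^2)\le C_*\delta\|gZ_h\|_{L^2(\nu)}+O(\delta^2).$$
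Divide by $\delta$, pass to the limit and integrate by parts under $\nu_0$. This gives
$$|\nu_0(g\mathcal R')|\le C_*\|gZ_h\|_{L^2(\nu_0)}.$$

Let $\chi_0\in C_c^\infty(\mathcal O;[0,1])$ depend only on the amplitudes and equal $1$ near $(A_*,A_*,1)$. For $\epsilon>0$, choose $g=\chi_0\mathcal R'/(|Z_h|^2+\epsilon)$. Then $\|gZ_h\|_{L^2(\nu_0)}^2\le\nu_0(g\mathcal R')$, so $\nu_0(g\mathcal R')\le C_*^2$. Letting $\epsilon\to0$,
$$\int\frac{\chi_0\,\mathcal R'^2}{|Z_h|^2}\,d\nu_0\le C_*^2.$$
But $|Z_h|^2\le C\big((A_\alpha-A_*)^2+(A_\beta-A_*)^2\big)$ near the critical point, so this integral diverges.

This contradiction shows that $\sigma/\delta^2\to\infty$. By (17), $\nu(p_2^2)<1$ for small $\delta$, which completes the proof of (13). $\square$

## Appendix A: Basic properties of the steady state

**Proof of Proposition 1.** Direct computation gives
$$L\Lambda=\gamma\sum_iT_i-\frac\gamma2\big(|p|^2+q\cdot\nabla\Phi\big)\le\gamma(C-c\Lambda),\qquad|\nabla_p\Lambda|^2\le C\Lambda.$$
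The chain rule gives the bound on $L\Lambda^m$. Non-explosion, existence of $\mu$ and the moment bounds follow. The maximal inequality holds because $\Lambda_t^m-C_m\gamma t$ is a supermartingale.

By Girsanov's theorem and non-explosion, the transition probabilities are equivalent to those of the free process, hence to Lebesgue measure. So $\mu$ is unique.

For (ii), the moment bounds give relative compactness. Every limit point annihilates $Lg$ for $g\in C_c^\infty$, where $L$ is the limiting generator. Since the martingale problem is well posed, such a measure is invariant by Echeverría's theorem ([9], Theorem 4.9.17). Uniqueness identifies it.

Part (iii) expresses the usual bound of Fisher information by entropy production [1]. By Hörmander's theorem [11], $\mu$ has a smooth density $\rho$. Take $\psi\in C_c^\infty((0,\infty);[0,1])$ and define $F$ by $F(0)=F'(0)=0$ and $F''(s)=\psi(s)/s$. Then $0\le sF'-F\le s$ and $0\le F\le C_\psi s$.

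Let $\chi$ be a cutoff as in Section 5.4, and put $\chi_R=\chi\big((|p|^2/2+\Phi)/R\big)$. Multiply the stationary Fokker–Planck equation by $F'(\rho)\chi_R$ and integrate. The Hamiltonian term vanishes, leaving
$$\sum_iT_i\int\chi_RF''(\rho)|\partial_{p_i}\rho|^2=N\int\chi_R\big(\rho F'(\rho)-F(\rho)\big)+\int F(\rho)\sum_i\big(T_i\partial_{p_i}^2-p_i\partial_{p_i}\big)\chi_R.$$
The last integral tends to $0$ as $R\to\infty$, by dominated convergence. Letting $\psi\uparrow1$ then gives $\sum_iT_i\int|\partial_{p_i}\rho|^2/\rho\le N$. Expanding the square,
$$\sum_iT_i\int\frac{|\partial_{p_i}\rho+p_i\rho/T_i|^2}{\rho}\le N-2N+\sum_i\frac{\mu(p_i^2)}{T_i}=\sigma.$$
Integration by parts and Cauchy–Schwarz give (iii). $\square$
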